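\documentclass[reprint,prl,twocolumn,amssymb,amsmath,floatfix]{revtex4-1}
\usepackage{bm}

\begin{document}

\title{%
Hadronic and Heavy-Lepton Contributions to the Electron {\boldmath $g\!-\!2$}\\
and a Reduced Theory Error of the Fine Structure Constant
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of the electron $g\!-\!2$ is now limited by hadronic vacuum
polarization, which conflicting $e^+e^-$ data leave uncertain by about
$0.03\times10^{-12}$.
We fix this term from the measured muon $g\!-\!2$ and prove a bound on the
remainder, valid whenever the partial integrals of the hadronic cross section,
relative to a reference compilation, stay in a band 10\% wide.
This gives $a_e(\text{had.~v.p.})=1.7242~(77)\times10^{-12}$ and reduces the
theory error of $a_e$, apart from that of $\alpha$, threefold to
$0.009\times10^{-12}$.
The fine-structure constant becomes
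$\alpha^{-1}=137.035~999~1673~(11)(154)$, with errors from theory and from the
measurement of $a_e$.
We also obtain the leading logarithm of the mass-dependent QED term $A_2(x)$
to all orders. At the tenth order it is $-(719/19440)\,x^2\ln^3(1/x^2)$.
\end{abstract}

\maketitle

The electron anomaly $a_e=(g-2)/2$ provides both a sharp test of the standard
model and one of the best values of the fine-structure constant $\alpha$.
Its most recent measurement is \cite{Fan}
\begin{equation}
a_e(\text{exp})=1~159~652~180.59~(13)\times10^{-12},
\label{exp}
\end{equation}
and a further gain by a factor of about five is anticipated \cite{DiLuzio}.
The error of the measurement would then equal the present error of the theory.

We write the prediction as
\begin{align}
a_e={}&\sum_{n\ge1}\Big(\frac{\alpha}{\pi}\Big)^n a_e^{(2n)}
+a_e(\text{had.~v.p.})\nonumber\\
&+a_e(\text{had.~\textit{l-l}})+a_e(\text{weak}),
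\label{sum}
\end{align}
where v.p.\ and \textit{l-l} denote vacuum polarization and light-by-light
scattering.
Each QED coefficient consists of a universal part $A_1^{(2n)}$, parts
$A_2^{(2n)}(m_e/M)$ containing loops of one heavy lepton of mass $M$, and a
part $A_3^{(2n)}$ containing both the muon and the tau.
Through the eighth order their errors are negligible
\cite{Laporta,KurzLep,AKN}:
\begin{align}
a_e^{(2)}&=0.5, & a_e^{(4)}&=-0.328~478~444~00,\nonumber\\
a_e^{(6)}&=1.181~234~017, & a_e^{(8)}&=-1.911~321~4.
\label{coef}
\end{align}

The tenth order was first completed by Aoyama, Hayakawa, Kinoshita, and Nio
\cite{AHKN}, who found $A_1^{(10)}=9.16~(58)$ and
$A_2^{(10)}(m_e/m_\mu)=-0.003~82~(39)$.
The former has since been revised.
For the diagrams without lepton loops two independent calculations now give
$6.828~(60)$ \cite{Volkov} and $6.800~(128)$ \cite{AHHN}.
For the other diagrams they give $-0.9377~(35)$ and $-0.933~(17)$.
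Weighted averaging leads to
\begin{equation}
A_1^{(10)}=5.885~(54),\qquad a_e^{(10)}=5.881~(54).
\label{tenth}
\end{equation}
We take (\ref{tenth}) as an input and do not improve it.
It leaves an error of only $0.0037\times10^{-12}$ in $a_e$.
The last two terms of (\ref{sum}) are also known well \cite{HSZ,AKN}:
\begin{align}
a_e(\text{had.~\textit{l-l}})&=0.0351~(23)\times10^{-12},\nonumber\\
a_e(\text{weak})&=0.030~53~(23)\times10^{-12}.
\label{small}
\end{align}

The limiting term is the hadronic vacuum polarization.
The KNT19 compilation of $e^+e^-$ data \cite{KNT} gives, at leading order (LO)
and at the next two orders,
\begin{align}
a_e^{\rm LO}&=186.08\times10^{-14}, &
a_e^{\rm NLO}&=-22.28\times10^{-14},\nonumber\\
a_e^{\rm NNLO}&=2.80\times10^{-14}, &
a_\mu^{\rm LO}&=692.78\times10^{-10},
\label{ref}
\end{align}
with the NNLO term taken from Ref.~\cite{KurzHad}.
The small errors once attached to these numbers cannot be maintained.
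Substituting the CMD-3 two-pion data \cite{CMD3} raises $a_e^{\rm LO}$ by six
standard deviations, to $192.0\times10^{-14}$ \cite{DiLuzio}.
The current uncertainty is therefore about $0.03\times10^{-12}$
\cite{HSZ,WP25}.
If the partial cancellation against the NLO term is taken into account, it is
$0.027\times10^{-12}$.

It is well known that the hadronic terms of the electron and the muon are
correlated.
Their ratio was computed on the lattice by Giusti and Simula \cite{GS}, and
the muon term was used to estimate other observables in
Refs.~\cite{KS,DiLuzio}.
Closest to this work, Li, Pascalutsa, and Pospelov \cite{LPP} proposed the
difference $a_\mu-a_e/r$, where $r=(m_e/m_\mu)^2=2.339~010\times10^{-5}$, so
that future values of $a_e$ and $\alpha$ could constrain the muon theory.
We use the correlation in the opposite direction, where present measurements
already suffice.
The new element is a bound on the dependence that remains on the disputed data.

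We prove below that
\begin{equation}
\big|a_e^{\rm LO}+a_e^{\rm NLO}-\lambda\,r\,a_\mu^{\rm LO}\big|
\le 0.064\,w\times10^{-12},
\label{main}
\end{equation}
where $\lambda=1.010~85$.
Here $w$ is the width of an interval that contains the ratios of the true
partial dispersion integrals to those of KNT19; the precise condition is
(\ref{band}).
The position of the interval does not matter, so an error of overall
normalization drops out.
We adopt $w=0.10$ and count the resulting worst case as a full standard
uncertainty.

The standard model converts the measured muon anomaly
$116~592~071.5~(14.5)\times10^{-11}$ \cite{FNAL} into a value of
$a_\mu^{\rm LO}$.
The terms to be subtracted are, in units of $10^{-11}$ \cite{WP25},
$116~584~718.8~(2)$ for QED, $154.4~(4)$ for the weak interaction,
$115.5~(9.9)$ for light-by-light scattering, and $-99.6~(1.3)$ and $12.4~(1)$
for NLO and NNLO vacuum polarization.
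This leaves
\begin{equation}
a_\mu^{\rm LO}=7170.0~(14.5)(10.0)\times10^{-11}.
\label{amu}
\end{equation}
A change of $\alpha$ by 1~ppb moves (\ref{amu}) by only $0.1\times10^{-11}$,
so it may be used to determine $\alpha$ without circularity.
We rescale the small term $a_e^{\rm NNLO}$ in proportion to $a_\mu^{\rm LO}$
and assign it the error $0.001\times10^{-12}$ of Ref.~\cite{KurzHad}.
Then (\ref{ref}), (\ref{main}), and (\ref{amu}) give
\begin{align}
a_e(\text{had.~v.p.})&=2.4048\times10^{-5}\,a_\mu^{\rm LO}\nonumber\\
&=1.7242~(35)(24)(64)(10)\times10^{-12}.
\label{had}
\end{align}
The four errors are those of the muon measurement, the subtracted muon terms,
the bound (\ref{main}), and the NNLO term.

\begin{table}[b]
\caption{Terms of $a_e$ in units of $10^{-12}$ for
$\alpha^{-1}=137.035~999~206$, i.e.,
$\alpha/\pi=2.322~819~463~7038\times10^{-3}$.
The error of $\alpha$ is not included.
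\label{tab:sum}}
\begin{ruledtabular}
\begin{tabular}{lrc}
term & value & error\\
\hline
QED, second order & $1~161~409~731.852$ & \\
QED, fourth order & $-1~772~302.246$ & \\
QED, sixth order & $14~804.110$ & \\
QED, eighth order & $-55.641$ & \\
QED, tenth order & $0.398$ & 0.0037\\
hadronic v.p. & $1.724$ & 0.0077\\
hadronic \textit{l-l} & $0.035$ & 0.0023\\
weak & $0.031$ & 0.0002\\
\hline
total & $1~159~652~180.263$ & 0.0089
\end{tabular}
\end{ruledtabular}
\end{table}

All terms are collected in Table~\ref{tab:sum}.
The light-by-light terms of the two leptons enter with opposite signs, so
neglecting their positive correlation overestimates the error.
Atom recoil gives $\alpha^{-1}(\text{Rb})=137.035~999~206~(11)$ \cite{Morel}
and $\alpha^{-1}(\text{Cs})=137.035~999~046~(27)$ \cite{Parker}.
Using $\partial a_e/\partial\alpha^{-1}=-8.4497\times10^{-6}$, we obtain
\begin{align}
a_e(\text{Rb})&=1~159~652~180.263~(4)(8)(93)\times10^{-12},\nonumber\\
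a_e(\text{Cs})&=1~159~652~181.615~(4)(8)(228)\times10^{-12},
\end{align}
with errors from the tenth order, the hadronic and weak terms, and $\alpha$.
The measurement (\ref{exp}) differs from these by $+0.33~(16)$ and
$-1.03~(26)$ in units of $10^{-12}$.
Solving (\ref{sum}) for $\alpha$ instead, we find
\begin{equation}
\alpha^{-1}(a_e)=137.035~999~1673~(4)(10)(154),
\label{alpha}
\end{equation}
where the last error is now that of (\ref{exp}).
The theory error is 0.008~ppb.
This is three times smaller than with the current hadronic input and eight
times smaller than in Ref.~\cite{AHKN}.
The total error is still 0.11~ppb, because the measurement dominates it.

Two assumptions enter (\ref{alpha}).
The first is that the standard model describes the muon anomaly.
It can be avoided by using the hybrid lattice result
$a_\mu^{\rm LO}=7151~(34)\times10^{-11}$ \cite{BMW} in place of (\ref{amu}).
This gives $\alpha^{-1}=137.035~999~1668$, and a theory error of $a_e$ of
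$0.011\times10^{-12}$.
The second is the value of $w$, which is a judgment about the data.
The CMD-3 substitution raises the two-pion integral by 4.3\%, and (\ref{amu})
exceeds the KNT19 total by 3.5\%.
The errors of the other major channels lie between 1\% and 4\% \cite{KNT}.
An interval from 0.97 to 1.07 accommodates these variations.
Even $w=0.20$ would give a theory error of $0.014\times10^{-12}$, half the
current one.

We now derive (\ref{main}).
Let $R(s)\ge0$ be the hadronic cross-section ratio, and define
\begin{align}
d\omega&=\Big(\frac{\alpha m_\mu}{3\pi}\Big)^2R(s)\hat K(s)\frac{ds}{s^2},
\nonumber\\
\hat K(s)&=\int_0^1dy\,\frac{3y^2(1-y)s}{y^2m_\mu^2+(1-y)s},
\end{align}
so that $a_\mu^{\rm LO}=\int d\omega$.
We end all integrals at $\sqrt s=10$~TeV, which omits less than $10^{-8}$ of
the total.
For the electron the known kernels \cite{BR,Krause} can be expanded in
$m_e^2/s$, with the result
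\begin{align}
&a_e^{\rm LO}+a_e^{\rm NLO}=r\int F\,d\omega,\qquad F=g/\hat K,\nonumber\\
&g(s)=1+\frac{\alpha}{\pi}\Big(\frac{223}{9}-2\pi^2
-\frac{23}{6}\ln\frac{s}{m_e^2}\Big).
\label{kernel}
\end{align}
The omitted power corrections are about $10^{-4}$ of the kernel at the
two-pion threshold and fall rapidly.
They are contained in (\ref{ref}), and their effect on the bound is negligible.

The function $\hat K$ increases with $s$, while $g$ is positive and decreases.
Hence $F$ is strictly decreasing.
Let the superscript 0 refer to the KNT19 cross section, and choose
\begin{equation}
\lambda=\frac{\int F\,d\omega^0}{\int d\omega^0}
=\frac{163.80\times10^{-14}}{r\times692.78\times10^{-10}}=1.010~85 .
\label{lambda}
\end{equation}
This number carries no experimental error, since KNT19 serves only as a fixed
reference.
There is one point $s_*$ at which $F=\lambda$.
Since $F=1.025$ at 0.7~GeV and $F=0.998$ at 0.8~GeV, it lies within the $\rho$
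peak, where the data disagree.

Define the partial integral $\Omega(s)$ as $\int_{s'<s}d\omega$ for $s<s_*$
and as $\int_{s'>s}d\omega$ for $s>s_*$.
Our condition on the true cross section is that, for some constant $c$,
\begin{equation}
c\,\Omega^0(s)\le\Omega(s)\le(c+w)\,\Omega^0(s)\quad\text{for all }s .
\label{band}
\end{equation}
This is weaker than a pointwise condition on $R$, and allows large local
changes in minor channels and near narrow resonances.
Write $F(s)-\lambda=\int_s^{s_*}|F'(s')|\,ds'$ and exchange the order of
integration on each side of $s_*$.
Then
\begin{align}
&\int(F-\lambda)\,d\omega=P-N,\nonumber\\
&P=\int_{s<s_*}|F'|\,\Omega\,ds,\qquad N=\int_{s>s_*}|F'|\,\Omega\,ds .
\end{align}
For the reference cross section the left side vanishes by (\ref{lambda}).
Therefore
\begin{equation}
P^0=N^0=S\equiv\int_{s>s_*}(\lambda-F)\,d\omega^0 .
\end{equation}
By (\ref{band}), both $P$ and $N$ lie between $cS$ and $(c+w)S$.
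We arrive at an inequality of the Gr\"uss type,
\begin{equation}
\big|a_e^{\rm LO}+a_e^{\rm NLO}-\lambda\,r\,a_\mu^{\rm LO}\big|\le r\,w\,S .
\label{gruss}
\end{equation}
Equality holds if $R/R^0$ is $c$ on one side of $s_*$ and $c+w$ on the other.

\begin{table}[t]
\caption{Upper bound on $S$.
The KNT19 integrals $\int d\omega^0$ are taken from Table~1 of
Ref.~\cite{KNT} and, for the two-pion intervals, from Table~6 of
Ref.~\cite{WP20}.
They and the bounds are in units of $10^{-10}$, and the bounds are rounded up.
$\hat K$ and $g$ are evaluated at the upper end of each range of $\sqrt s$
(in GeV).
\label{tab:S}}
\begin{ruledtabular}
\begin{tabular}{lrccr}
part & $\int d\omega^0$ & $\hat K$ & $g$ & bound\\
\hline
$\pi^+\pi^-$, 0.7--0.8 & 199 & 0.8826 & 0.8807 & 2.6\\
$\pi^+\pi^-$, 0.8--0.9 & 67 & 0.8992 & 0.8786 & 2.3\\
$\pi^+\pi^-$, 0.9--1.0 & 16 & 0.9124 & 0.8767 & 0.8\\
$\pi^+\pi^-$, 1.0--1.937 & 11 & 0.9660 & 0.8650 & 1.3\\
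$\pi^0\gamma$, below 1.937 & 4.6 & 0.9660 & 0.8650 & 0.6\\
others, below 1.937 & 130.3 & \multicolumn{2}{c}{Eq.~(\ref{others})} & 9.8\\
all, 1.937--11.199 & 51.5 & 0.9981 & 0.8337 & 9.1\\
all, above 11.199 & 2.1 & 1.0000 & 0.7127 & 0.7\\
\hline
total & & & & 27.2
\end{tabular}
\end{ruledtabular}
\end{table}

It remains to bound $S$, and published integrals suffice for this.
Energies below 0.7~GeV do not contribute.
Because $F$ decreases, any other part contributes at most its integral
$\int d\omega^0$ times the value of $\lambda-F$ at its upper end.
This gives all rows of Table~\ref{tab:S} but one.

That row contains the exclusive channels other than $\pi^+\pi^-$ and
$\pi^0\gamma$.
They contribute $130.3\times10^{-10}$ to $a_\mu^{\rm LO}$ and
$33.2\times10^{-14}$ to $a_e^{\rm LO}$ \cite{KNT}.
Apart from a negligible $0.01\times10^{-10}$, they lie between 0.66 and
1.937~GeV.
In this range $g>0.859$ and $\hat K\ge0.850$, so that $\lambda-0.859/\hat K$
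is positive and exceeds $\lambda-F$.
Since $r\int d\omega^0/\hat K$ is the contribution to $a_e^{\rm LO}$, their
share of $S$ is at most
\begin{equation}
\lambda\times130.3\times10^{-10}-\frac{0.859}{r}\times33.2\times10^{-14}
<9.8\times10^{-10}.
\label{others}
\end{equation}
Summing the rows gives $S<27.2\times10^{-10}$, so that
$rS<0.064\times10^{-12}$.
With (\ref{gruss}) this proves (\ref{main}).

The conflict between the data sets offers a test at LO.
With CMD-3 one has $a_\mu^{\rm LO}=714.5\times10^{-10}$ \cite{DiLuzio}.
Rescaling (\ref{ref}) then predicts $a_e^{\rm LO}=1.919\times10^{-12}$, and
direct integration gives $1.920\times10^{-12}$ \cite{DiLuzio}.
The shift of $0.06\times10^{-12}$ is reproduced within $0.001\times10^{-12}$,
far inside the error assigned in (\ref{had}).

Finally we turn to heavy-particle terms of higher order, which are enhanced by
logarithms.
Consider a lepton of mass $M$, and let $x=m_e/M$ and $L=\ln(1/x^2)$.
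We apply the renormalization-group method developed for the weak contribution
by Degrassi and Giudice \cite{DG} and by Czarnecki, Marciano, and Vainshtein
\cite{CMV}.
At order $x^2$, parity, charge conjugation, and chirality leave three
operators below the scale $M$.
They are the magnetic dipole and
\begin{equation}
{\cal L}=-\frac{6\pi^2}{m_e^2}\Big[V(\bar e\gamma_\nu e)^2
+A(\bar e\gamma_\nu\gamma_5e)^2\Big].
\label{leff}
\end{equation}
Let $D$ be the anomaly due to the dipole together with the one-loop matrix
elements of (\ref{leff}).
In the leading-logarithm approximation $u=(D,V,A)^T$ obeys
\begin{equation}
\frac{du}{d\ln\mu^2}=-\frac{\alpha(\mu)}{\pi}\,\Gamma u,\qquad
\Gamma=-\begin{pmatrix}
2&\frac52&\frac{101}{6}\\[2pt]
0&1&\frac{11}{6}\\[2pt]
0&\frac32&0
\end{pmatrix}.
\label{rge}
\end{equation}

The entries follow from published results.
The lower two rows are the one-loop mixing \cite{CMV,JMS}.
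In it, photon exchange between the currents gives $-3/2$ in both off-diagonal
places, while the closed and open penguin diagrams add $-2V/3$ and $-(V+A)/3$
to the second row.
The entry $-2$ is the dipole factor $1-(4\alpha/\pi)\ln(M/m_e)$ \cite{DG}.
The other two entries are fixed by the weak term of a lepton of mass $m$.
In units of $G_Fm^2/(8\sqrt2\pi^2)$, and with $v=(1-4\sin^2\theta_W)^2$, one
has $D=(5+v)/3$, $V=v/3$, and $A=1/3$ at the weak scale.
The coefficient of $-(\alpha/\pi)\ln(M_Z/m)$ at two loops is $(107+23v)/9$
from diagrams without fermion loops and $6+4v/9$ from the loop of the lepton
itself \cite{DG,CMV}.
Hence $(\Gamma u)_1=-161/18-3v/2$, which gives the first row.

The heavy loop adds $[\alpha(M)/15\pi]\,q^2/M^2$ to the relative correction of
the photon propagator.
This is equivalent to the exchange of a heavy vector boson, and gives
\begin{equation}
u(M)=\frac{x^2}{45}\Big(\frac{\alpha(M)}{\pi}\Big)^2u_0,\qquad
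u_0=(1,1,0)^T .
\end{equation}
The other matching terms start at order $\alpha^3$ and do not affect the
leading logarithm.
With $z=\alpha L/\pi$ and $\alpha(M)=\alpha/(1-z/3)$, the solution of
(\ref{rge}) is
\begin{equation}
u(m_e)=\frac{x^2}{45}\Big(\frac{\alpha}{\pi}\Big)^2
\Big(1-\frac z3\Big)^{-2-3\Gamma}u_0 .
\label{LL}
\end{equation}
The binomial series turns the last two factors into $\sum_nu_nz^n$, where
$u_n=[\Gamma+(n+1)/3]\,u_{n-1}/n$.
Thus
\begin{align}
u_1&=\big(-\tfrac{23}{6},\,-\tfrac13,\,-\tfrac32\big)^T,\nonumber\\
u_2&=\big(\tfrac{359}{24},\,\tfrac{11}{8},\,-\tfrac12\big)^T,\nonumber\\
u_3&=\big(-\tfrac{719}{432},\,\tfrac{11}{24},\,-\tfrac{131}{144}\big)^T,
\end{align}
and the first component of $u_4$ is $38161/10368$.

The vector $u_1$ reproduces the logarithm in (\ref{kernel}).
The vector $u_2$ gives $(359/1080)\,x^2L^2$ for $A_2^{(8)}$, in exact
agreement with the four-loop calculation of Ref.~\cite{KurzLep}.
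Neither result was used to fix $\Gamma$.
The next two orders, summed over all diagrams, are to our knowledge new:
\begin{align}
A_2^{(10)}(x)&=-\frac{719}{19440}\,x^2L^3+O(x^2L^2),\nonumber\\
A_2^{(12)}(x)&=\frac{38161}{466560}\,x^2L^4+O(x^2L^3).
\label{new}
\end{align}
For the muon loop the first line gives $-0.0010$.
This has the sign of the numerical value \cite{AHKN} but only about a quarter
of its size, so we keep the numerical value in (\ref{tenth}).
For the tau loop it gives $-1.3\times10^{-5}$, far below the error of
(\ref{tenth}).

With $M^2$ replaced by $s$, the same series gives the leading logarithms of
the hadronic kernel from photons and electron loops.
At $\sqrt s=0.8$~GeV its tenth-order term suggests a contribution of
$-0.0001\times10^{-12}$ to $a_e$, which is negligible even if enlarged
fourfold.
As in earlier evaluations, we have omitted $A_1^{(12)}$ and the radiative
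correction to the hadronic light-by-light term.
A value $|A_1^{(12)}|\approx10$, or a correction of 5\%, would each shift
$a_e$ by about $0.002\times10^{-12}$.
Adding both in quadrature would leave the theory error at
$0.009\times10^{-12}$.

\end{document}
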